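\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=3cm]{geometry}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\diff{{{\rm Diff}^+(S^1)}}
\def\mob{\text{\rm M\"ob}}
\def\Exp{{\rm Exp}}
\def\supp{{\rm supp}\,}
\def\A{{\mathcal A}}
\def\E{{\mathcal E}}
\def\H{{\mathcal H}}
\def\I{{\mathcal I}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf A Short Proof of the Uniqueness of Diffeomorphism Symmetry
for Nets on the Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carpi and Weiner showed that the M\"obius symmetry of a Virasoro net, or
of a $4$-regular net, extends in at most one way to a diffeomorphism
symmetry. Weiner later removed the restrictions on the net by an argument
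of L\"uscher--Mack type. We give a short proof of the general statement.
If $D$ is the difference of two stress-energy tensors, a partition of
unity shows that $[D(g),[L_0,D(h)]]=0$ whenever, near each point, one of
$g$ and $h$ is a M\"obius vector field. The vacuum expectation of this
identity, for a single pair $g,h$, forces $D=0$.
\end{abstract}

\section{Introduction}

Can a chiral conformal field theory have two different stress-energy
tensors? In the operator algebraic setting such a theory is a M\"obius
covariant net of von Neumann algebras on $S^1$, and one asks whether its
representation of the M\"obius group can have two extensions to $\diff$,
both compatible with the local algebras.

Carpi and Weiner \cite{CW} proved that this is impossible for the
Virasoro nets and for all $4$-regular nets, i.e.\ those in which the
algebras of the intervals left by deleting any four points act
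irreducibly together. Their proof extends the stress-energy tensor to
nonsmooth vector fields, which takes a new self-adjointness theorem. It
then uses the minimality of the Virasoro nets to reduce the $4$-regular
case to the Virasoro case. In his thesis Weiner
\cite[Chapter 6]{Weiner} found a proof valid for every net. It works with
Fourier modes and restricts the possible commutation relations between
fields of dimension two whose integral is the conformal Hamiltonian. As he
explains in \cite[Sect.~1.3]{Weiner}, it is a form of the L\"uscher--Mack
argument, and it calls for a careful study of energy bounds in relation to
the local structure. For vertex operator algebras a related statement is
\cite[Theorem 2.2]{DLMM}.

The purpose of this paper is to prove the same general theorem (Theorem
\ref{main}) more simply. Let $D$ be the difference of two stress-energy
tensors. It vanishes on M\"obius vector fields, so $D(g)$ commutes with
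the fields in any interval on which $g$ is M\"obius. Cut the circle into
four quarters and take $g$ M\"obius near the first and the third, and $h$
M\"obius near the second and the fourth. Since $L_0$ is a sum of local
terms, $[L_0,D(h)]$ is a sum of two operators localized near the first and
the third quarter. Hence it commutes with $D(g)$. On the other hand, for
suitable $g$ and $h$ the vacuum expectation of this double commutator is a
nonzero multiple of the constant which normalizes the two-point function
of $D$. So $D=0$.

Thus we never need to determine the commutation relations between the two
stress-energy tensors, or to bound the order of their singularity. Nor do
we need nonsmooth vector fields, subnets, or the classification of
Virasoro representations. Once the stress-energy tensor is available on
smooth functions, which is also the starting point of the earlier proofs,
no estimate is required.

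Several ingredients are borrowed. Testing on vector fields which are
M\"obius on quarter-arcs is an idea of \cite{CW}. The recursion in Lemma
\ref{twopoint} and the final passage from $D(f)\Omega=0$ to $D(f)=0$ are
standard, and are used in similar ways in \cite[Sect.~3]{CW} and by
K\"oster \cite{Koester}. Proposition \ref{key} is close in spirit to the
observation of Benedetti, Casini and Mag\'an \cite{BCM} that a symmetry
with a Noether current cannot move the classes of operators which violate
Haag duality. The contribution here is the use of such an identity to
prove uniqueness.

Sect.~\ref{prel} states the definitions and the known facts on which we
rely. The double commutator identity is proved in Sect.~\ref{local}, and
the theorem and its consequences in Sect.~\ref{uniq}.

\section{Preliminaries}
\label{prel}

\subsection{M\"obius covariant nets}

We write $\I$ for the set of intervals of $S^1$, meaning open arcs which
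are neither empty nor dense, and $I'$ for the interior of
$S^1\setminus I$. Scalar products are linear in the second variable.

A {\bf M\"obius covariant net} $(\A,U)$ consists of von Neumann algebras
$\A(I)$, $I\in\I$, on a separable Hilbert space $\H$ and of a strongly
continuous unitary representation $U$ of the M\"obius group $\mob$ on
$\H$, subject to the following conditions. The map $I\mapsto\A(I)$
preserves inclusions, the algebras of disjoint intervals commute, and
$U(\varphi)\A(I)U(\varphi)^*=\A(\varphi(I))$. The generator $L_0$ of the
rotations is positive. The $U$-invariant vectors are the multiples of a
unit vector $\Omega$, which is cyclic for $\bigvee_I\A(I)$.

We shall use two well-known consequences \cite{GF,FJ}, valid for each
$I\in\I$.
\begin{itemize}
\item[(i)] {\it Reeh--Schlieder property.} $\A(I)\Omega$ is dense in $\H$.
\item[(ii)] {\it Haag duality.} $\A(I)'=\A(I')$.
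\end{itemize}

\subsection{Diffeomorphism covariance and the stress-energy tensor}

\begin{definition}
\label{def}
A {\bf diffeomorphism symmetry} of $(\A,U)$ is a strongly continuous
projective unitary representation $V$ of $\diff$ on $\H$ such that, for
$\gamma\in\diff$ and $I\in\I$,
\begin{itemize}
\item[1.] $V(\gamma)$ equals $U(\gamma)$ up to a phase if $\gamma\in\mob$;
\item[2.] $V(\gamma)\in\A(I)'$ if $\gamma$ fixes every point of $I$;
\item[3.] $V(\gamma)\A(I)V(\gamma)^*=\A(\gamma(I))$.
\end{itemize}
\end{definition}

All functions on $S^1$ below are smooth and real, and are regarded as
functions of the angle $\theta$. We identify $f$ with the vector field
$f\frac{d}{d\theta}$, denote its flow by $\Exp(tf)$, and put
$\hat f_n=\frac{1}{2\pi}\int_0^{2\pi}f(\theta)e^{-in\theta}d\theta$. The
{\bf M\"obius vector fields}, which form the Lie algebra of $\mob$, are
the linear combinations of $1$, $\cos\theta$ and $\sin\theta$. The group
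$\diff$ is simple and is therefore generated by the elements $\Exp(f)$,
see \cite{Milnor}.

Let $\E$ be the intersection of the domains of all powers of $L_0$. We
need the standard infinitesimal description of a positive energy
representation of $\diff$, for which see \cite{GW,TL}, \cite[Chapter
1]{Loke}, \cite[Appendix]{Carpi} and the summary in \cite[Sect.~3.2]{CKLW}.
It concerns a single representation and does not involve the net. To $V$
it associates a real number $c$, the {\bf central charge}, operators
$L_n:\E\to\E$ $(n\in\ZZ)$, with $L_0$ the generator of rotations above,
and self-adjoint operators $T(f)$, the {\bf stress-energy tensor}, with
the following properties.
\begin{itemize}
\item[(a)] On $\E$ one has $(L_n\psi,\phi)=(\psi,L_{-n}\phi)$ and
\[
[L_m,L_n]=(m-n)L_{m+n}+\frac{c}{12}(m^3-m)\delta_{m,-n}.
\]
\item[(b)] $\E$ is an invariant core for $T(f)$, and
$T(f)\psi=\sum_n\hat f_nL_n\psi$ for $\psi\in\E$.
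\item[(c)] $e^{iT(f)}$ equals $V(\Exp(f))$ up to a phase.
\end{itemize}
Sums, products and commutators of these operators are always taken on
$\E$. In particular $T(f)$ is linear in $f$ and $T(1)=L_0$. Note that
$L_1\Omega=0$, because $L_0$ has no negative eigenvalue, and hence also
$\|L_{-1}\Omega\|^2=2(\Omega,L_0\Omega)=0$.

\section{The difference of two stress-energy tensors}
\label{local}

Let $V$ and $\tilde V$ be diffeomorphism symmetries of one M\"obius
covariant net $(\A,U)$. We mark with a tilde the objects belonging to
$\tilde V$. The operator $L_0$ and the domain $\E$ are the same for both,
so we may define on $\E$
\[
D(f)=T(f)-\tilde T(f),\qquad D_n=L_n-\tilde L_n .
\]
If $f$ is a M\"obius vector field, then $e^{itT(f)}$ and
$e^{it\tilde T(f)}$ differ by a phase for every $t$, and so $D(f)$ is a
scalar. Thus $D_{\pm1}$ are scalars, and
$D_{\pm1}=\pm[D_{\pm1},L_0]=0$. We have therefore
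\begin{equation}
\label{mobius}
D_{-1}=D_0=D_1=0,
\end{equation}
that is, $D$ vanishes on the M\"obius vector fields. Let us call a
function {\bf M\"obius on $I$} if it agrees on $I$ with some M\"obius
vector field, possibly zero.

\begin{lemma}
\label{locality}
Let $I\in\I$ and $\supp f\subset I$.
\begin{itemize}
\item[(i)] For $x\in\A(I')$ and $\psi,\phi\in\E$ we have
$(T(f)\psi,x\phi)=(\psi,xT(f)\phi)$, and likewise for $\tilde T(f)$.
\item[(ii)] If $g$ is M\"obius on $I$, then $D(g)$ commutes with $T(f)$
and $\tilde T(f)$, hence also with $D(f)$.
\end{itemize}
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $T(f)$. The flow of $f$ fixes $I'$
pointwise, so $(e^{-itT(f)}\psi,x\phi)=(\psi,xe^{itT(f)}\phi)$.
Differentiation at $t=0$ gives (i).

In (ii) we may assume by (\ref{mobius}) that $g$ vanishes on $I$. Then
$e^{isT(g)}$ and $e^{is\tilde T(g)}$ lie in $\A(I)'=\A(I')$. Taking them
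for $x$ in (i) and differentiating at $s=0$, we see that $T(f)$ commutes
with both $T(g)$ and $\tilde T(g)$.
\end{proof}

\begin{proposition}
\label{key}
Suppose that $S^1$ is covered by intervals $I_1,\dots,I_r\in\I$, on each
of which at least one of the functions $g,h$ is M\"obius. Then
\[
[D(g),[L_0,D(h)]]=0 .
\]
\end{proposition}

\begin{proof}
Take a smooth partition of unity with $\supp\chi_j\subset I_j$. Since
$L_0=\sum_jT(\chi_j)$, it is enough to show that $D(g)$ commutes with each
$[T(\chi_j),D(h)]$.

If $h$ is M\"obius on $I_j$, this commutator is zero by Lemma
\ref{locality}(ii). Otherwise $g$ is M\"obius on $I_j$. Choose $h_j$ with
support in $I_j$ which agrees with $h$ on an interval containing
$\supp\chi_j$. The same lemma, applied to $h-h_j$ on that interval, gives
$[T(\chi_j),D(h)]=[T(\chi_j),D(h_j)]$. Applied to $g$ on $I_j$, it shows
that $D(g)$ commutes with both $T(\chi_j)$ and $D(h_j)$.
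\end{proof}

\section{Uniqueness in case of an arbitrary net}
\label{uniq}

We keep the notation of Sect.~\ref{local}. M\"obius covariance fixes the
vacuum expectation of the double commutator up to one constant.

\begin{lemma}
\label{twopoint}
Let $\kappa=\frac16\|D_{-2}\Omega\|^2$. For all $g$ and $h$,
\begin{equation}
\label{vev}
(\Omega,[D(g),[L_0,D(h)]]\Omega)
=\frac{\kappa}{2\pi}\int_0^{2\pi}(g''+g)\,h''\,d\theta .
\end{equation}
If $\kappa=0$, then $D(f)\Omega=0$ for every $f$.
\end{lemma}

\begin{proof}
The vectors $v_n=D_{-n}\Omega$ satisfy $L_0v_n=nv_n$. So they are
mutually orthogonal, and by the positivity of $L_0$ and (\ref{mobius})
they vanish for $n\leq1$. Since $L_{\pm1}=\tilde L_{\pm1}$ annihilate
$\Omega$, the relations (a) give $L_{-1}v_n=(n-1)v_{n+1}$ and
$L_1v_{n+1}=(n+2)v_n$. Hence
\[
(n-1)\|v_{n+1}\|^2=(v_n,L_1v_{n+1})=(n+2)\|v_n\|^2 ,
\]
and by induction $\|v_n\|^2=\kappa(n^3-n)$ for $n\geq2$. As
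$D(f)\Omega=\sum_{n\geq2}\hat f_{-n}v_n$, the last assertion follows.
Finally, since $L_0\Omega=0$ and $g,h$ are real, the left side of
(\ref{vev}) equals
\[
2\,{\rm Re}\,(D(g)\Omega,L_0D(h)\Omega)
=\kappa\sum_{n\in\ZZ}(n^4-n^2)\,\overline{\hat g_n}\,\hat h_n ,
\]
which is the right side by Parseval's identity.
\end{proof}

\begin{theorem}
\label{main}
A M\"obius covariant net on $S^1$ has at most one diffeomorphism
symmetry. More precisely, any two of them have the same stress-energy
tensor and are equal as projective representations.
\end{theorem}

\begin{proof}
For $j=1,\dots,4$ let $Q_j$ be the closed arc
$(j-1)\frac{\pi}{2}\leq\theta\leq j\frac{\pi}{2}$. Opposite arcs are
disjoint, so there are smooth functions $g,h$ with
\[
g=\begin{cases}\cos\theta&\text{near }Q_1,\\ 0&\text{near }Q_3,\end{cases}
\qquad\qquad
h=\begin{cases}\sin\theta&\text{near }Q_2,\\ 0&\text{near }Q_4.\end{cases}
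\]
By Proposition \ref{key} the left side of (\ref{vev}) is zero for this
pair. On the right side, $g''+g$ vanishes on $Q_1\cup Q_3$ and $h''$
vanishes on $Q_4$, so that
\[
\int_0^{2\pi}(g''+g)\,h''\,d\theta
=-\int_{\pi/2}^{\pi}(g''+g)\sin\theta\,d\theta
=\Big[\,g\cos\theta-g'\sin\theta\,\Big]_{\pi/2}^{\pi}=-1 .
\]
Therefore $\kappa=0$, and $D(f)\Omega=0$ for every $f$.

Now let $\supp f\subset I\in\I$ and $\psi\in\E$. By Lemma
\ref{locality}(i),
\[
(D(f)\psi,x\Omega)=(\psi,xD(f)\Omega)=0\qquad(x\in\A(I')),
\]
and the Reeh--Schlieder property gives $D(f)\psi=0$. A partition of unity
extends this to all $f$. Thus $T(f)$ and $\tilde T(f)$ agree on a common
core and are equal. By (c) the projective representations $V$ and
$\tilde V$ agree on every $\Exp(f)$, and these generate $\diff$.
\end{proof}

The uniqueness theorems of \cite{CW}, for Virasoro nets and for
$4$-regular nets, are special cases. The consequences drawn there
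concerning isomorphisms and internal symmetries follow as in that paper,
and we recall the argument.

\begin{corollary}
For $k=1,2$ let $(\A_k,U_k)$ be a M\"obius covariant net with a
diffeomorphism symmetry $V_k$. Let $W$ be a unitary such that
$WU_1W^*=U_2$ and $W\A_1(I)W^*=\A_2(I)$ for all $I\in\I$. Then
$WV_1W^*=V_2$ as projective representations, and the two central charges
are equal. If the two nets are the same, $W$ commutes with every unitary
$V_1(\gamma)$.
\end{corollary}

\begin{proof}
Both $WV_1W^*$ and $V_2$ are diffeomorphism symmetries of $(\A_2,U_2)$,
so Theorem \ref{main} applies, and the stress-energy tensor determines
$c=2\|L_{-2}\Omega\|^2$. If the nets are the same, then
$\gamma\mapsto WV_1(\gamma)W^*V_1(\gamma)^*$ is scalar valued and hence a
character of $\diff$. A simple nonabelian group has only the trivial
character.
\end{proof}

\end{document}
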